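\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Translating Surfaces with Finite Total Curvature]{A Short Proof that Translating Surfaces with Finite Total Curvature are Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a complete immersed mean curvature flow translator in $\R^3$ with finite total curvature is a plane. We assume neither embeddedness nor a bound on the number of ends, so both of Khan's structure theorems follow. Apart from standard local estimates, the proof uses only Huber's theorem, the maximum principle for the Gauss map, and a weighted integration by parts.
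\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mathbf{x}:\Sigma\to\R^3$ be a smooth immersion of a connected surface without boundary, and let $V$ be a unit vector. The surface is called a translator with direction $V$ when its mean curvature vector equals the normal component of $V$:
\begin{equation}\label{transeq}
\vec H=V^\perp .
\end{equation}
The translates $\mathbf{x}+tV$ then move by mean curvature flow. Planes parallel to $V$ are the simplest examples. We give a new proof that, among complete translators, only these have square integrable second fundamental form $A$.

\begin{thm}\label{main}
Let $\mathbf{x}:\Sigma\to\R^3$ be a complete immersed translator with direction $V$, and suppose that
\begin{equation}\label{ftc}
\int_\Sigma|A|^2<\infty .
\end{equation}
Then $\mathbf{x}$ is an isometry onto a plane parallel to $V$.
\end{thm}

This contains the two main results of Khan \cite[Theorems 1.1 and 1.2]{K}. The first is the case of an embedded surface with one end. The second says that, for any number of ends, the ends of an embedded surface are graphs over one plane and decay to it at certain rates. By Theorem \ref{main} there is only one end, and it is the graph of the zero function.

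Theorem \ref{main} itself is known. Khan's arguments rest on Ecker's regularity theorem, the work of M\"uller and \v{S}ver\'ak \cite{MS}, Simon's graphical decomposition \cite{S}, and moving planes. Lynch and Tinaglia \cite{LT} showed that a translator with finitely many ends, all asymptotic to planes parallel to $V$, is a plane. Combining this with Khan's second theorem, they obtained the embedded case of Theorem \ref{main}. See \cite{GMM} for related results. Han, Li, Sun and Zhou \cite{HLSZ} proved the theorem for immersed surfaces in $\R^4$. They use \cite{MS}, a compactness theorem for annuli of small total curvature, and a decay estimate for a K\"ahler angle obtained by studying its level sets. Y.~Han \cite{H} treated every dimension $n\ge2$ and every codimension, by proving an anisotropic curvature estimate and assembling the ends from graphs over their slices. The results of \cite{HLSZ,H} are more general than ours; our contribution is the proof. It does not show that the ends are graphs, and it needs no properness, area bound, or rate of curvature decay.

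Here is the argument in outline. The height $h=\mathbf{x}\cdot V$ satisfies $\Delta h=|\vec H|^2$, so the integral of $|\vec H|^2$ over a large compact domain is the sum of the fluxes of $\nabla h$ into the ends. It is enough to show that each flux is nonpositive. By Huber's theorem an end is conformally a half-cylinder, so the Gauss map $\nu$ tends to a constant $n$ along a sequence of circles going to infinity. In \S3 we apply the maximum principle inside these circles and get $1-\nu\cdot n\le Ce^{-h/2}$. In \S4 we replace $\nabla h$ by a vector field with the same flux and with length $1-\nu\cdot n$. Integrating its divergence against $e^{\delta h}$ and letting $\delta\to0$ gives the sign of the flux. Since only the sign is needed, we never have to estimate the Gauss map in the region $h\to-\infty$, where the decay in \cite{K} is slowest.

Several ingredients come from earlier work. The flux formula for $\int|\vec H|^2$ is due to Neves and Tian \cite{NT} and to Lynch and Tinaglia \cite{LT}. The latter also observed that on a graph the flux is quadratic in the gradient, and Lemma \ref{field} is an exact, coordinate-free form of that observation. The related idea of subtracting a constant calibration from the area underlies the work of Miura and Rupp \cite{MR}. The function $\nu\cdot n$, with one vector $n$ for each end, is the three-dimensional counterpart of the cosine of the K\"ahler angle in \cite{HLSZ}. The barrier $e^{-h/2}$ is used in \cite[Proposition 5.1]{K}, on ends already known to be graphs. What appears to be new is the direct use of this barrier on the Gauss map in Proposition \ref{decay}, and the one-sided flux estimate in Proposition \ref{flux}.

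\section{Preliminaries}

From now on $\Sigma$ is as in Theorem \ref{main}. We may assume that it is oriented. Indeed, the oriented double cover of a nonorientable example would satisfy the hypotheses without being injectively immersed, contradicting the oriented case. Let $\nu$ be the unit normal, so that $|A|=|d\nu|$, and put
\[
H=V\cdot\nu,\qquad h=\mathbf{x}\cdot V,\qquad L=\Delta+\nabla h\cdot\nabla .
\]
Then \eqref{transeq} reads $\Delta\mathbf{x}=H\nu$. All derivatives, distances and balls $B_r(p)$ are intrinsic. We begin with the standard identities.

\begin{lem}\label{identities}
On $\Sigma$ we have
\begin{gather}
\nabla h=V-H\nu,\qquad \Delta h=H^2,\qquad \nabla H=d\nu(\nabla h),\label{height}\\
L\nu=-|A|^2\nu,\qquad Le^{-h/2}=-\tfrac14(1+H^2)e^{-h/2}.\label{drift}
\end{gather}
\end{lem}

\begin{proof}
The gradient of $h$ is the tangential part of $V$, and $\Delta h=V\cdot H\nu=H^2$. Since $d\nu$ is symmetric, every tangent vector $X$ satisfies $X\cdot\nabla H=V\cdot d\nu(X)=d\nu(\nabla h)\cdot X$. This proves \eqref{height}. On any surface with $\Delta\mathbf{x}=H\nu$, the Codazzi equations give $\Delta\nu=-|A|^2\nu-\nabla H$. Adding $d\nu(\nabla h)=\nabla H$ gives the formula for $L\nu$. Finally, $|\nabla h|^2=1-H^2$, so
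\[
e^{h/2}Le^{-h/2}=\tfrac14|\nabla h|^2-\tfrac12\Delta h-\tfrac12|\nabla h|^2=-\tfrac14(1+H^2).\qedhere
\]
\end{proof}

Next we show that the curvature tends to zero at infinity. This is the point-picking argument of Choi and Schoen \cite{CS}; the statement also appears in \cite[Lemma 2.2]{H}.

\begin{lem}\label{small}
For each $a\in(0,1)$, the set $\{|A|\ge a\}$ is compact.
\end{lem}

\begin{proof}
By \eqref{ftc}, $\int_{B_1(p)}|A|^2\to0$ as $p$ tends to infinity in $\Sigma$. So it suffices to bound this integral below, by a positive constant depending only on $a$, whenever $|A|(p)\ge a$.

Put $\sigma=1-\dist(p,\cdot)$. Let $q$ maximize $\sigma|A|$ on the compact ball $\overline{B_1(p)}$, and let $\lambda=|A|(q)$. Then $\lambda\ge\lambda\sigma(q)\ge a$, and $|A|\le2\lambda$ on $B_{\sigma(q)/2}(q)\subset B_1(p)$. Dilate the surface by the factor $\lambda$. Now $|A|(q)=1$ and $|A|\le2$ on $B_{a/2}(q)$. A curvature bound makes an immersed surface graphical at a definite scale \cite[Lemma 2.4]{CM}: a neighborhood of $q$ in this ball is the graph of a function $u$ over a disk $D_r\subset T_q\Sigma$ of radius $r=r(a)$, with $u(0)=0$, $|Du|\le1$ and $|D^2u|\le6$. In coordinates adapted to $T_q\Sigma$, equation \eqref{transeq} becomes
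\[
\Big(\delta_{ij}-\frac{D_iu\,D_ju}{1+|Du|^2}\Big)D_{ij}u=\lambda^{-1}\,V\cdot(-Du,1).
\]
The coefficient matrix is at least $\frac12\delta_{ij}$, and the Lipschitz norms of the coefficients and of the right side are bounded in terms of $a$. The interior Schauder estimate \cite[Corollary 6.3]{GT} therefore gives $\|u\|_{C^{2,1/2}(D_{r/2})}\le C(a)$. Hence $|A|\ge\frac12$ over a smaller disk of radius $r'=r'(a)$. Since $\int|A|^2$ is invariant under dilation, the original surface satisfies $\int_{B_1(p)}|A|^2\ge\pi r'^2/4$.
\end{proof}

The only global result that we quote is the following theorem, which is purely intrinsic.

\begin{thm}[Huber \cite{Hu}]\label{huber}
A complete, connected, oriented Riemannian surface with integrable Gauss curvature is conformally equivalent to a closed Riemann surface with finitely many points removed.
\end{thm}

It applies to $\Sigma$, whose Gauss curvature is at most $\frac12|A|^2$ in absolute value. Taking small coordinate disks about the punctures, we write
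\begin{equation}\label{decomp}
\Sigma=\Omega\cup E_1\cup\dots\cup E_k .
\end{equation}
Here $\Omega$ is a compact domain, and the $E_i$ are disjoint closed punctured disks that meet $\Omega$ exactly along their boundary circles. The domain $\Omega$ can be made to contain any given compact set in its interior. By Lemma \ref{small}, we may and do require that
\begin{equation}\label{quarter}
|A|^2<\tfrac14\quad\text{on each }E_i .
\end{equation}
We call the $E_i$ the \emph{ends}. Each end $E$ has conformal coordinates $(s,\theta)\in[0,\infty)\times\R/2\pi\mathbb{Z}$. We write $\Gamma_T=\{s=T\}$ and $E^T=\{0\le s\le T\}$, so that $\partial E=\Gamma_0$.

\section{The Gauss Map of an End}

In this section we show that the normal of an end approaches a fixed vector exponentially fast as $h\to+\infty$.

\begin{prop}\label{decay}
For each end $E$ there are a unit vector $n\perp V$ and a constant $C$ such that the function $w=1-\nu\cdot n$ satisfies
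\[
w\le Ce^{-h/2}\quad\text{on }E .
\]
\end{prop}

We find the vector $n$ by the classical length--area argument.

\begin{lem}\label{circles}
There are a unit vector $n\perp V$ and a sequence $s_j\to\infty$ such that $\max_{\Gamma_{s_j}}|\nu-n|\to0$.
\end{lem}

\begin{proof}
The Dirichlet integral is conformally invariant, so
\[
\int_0^\infty\!\!\int_0^{2\pi}|\partial_\theta\nu|^2\,d\theta\,ds\le\int_E|A|^2<\infty .
\]
The inner integral therefore tends to zero along some sequence $s_j\to\infty$. By the Cauchy--Schwarz inequality, so do the lengths of the curves $\nu(\Gamma_{s_j})$. After passing to a subsequence, these curves converge to a point $n$ of the unit sphere. By Lemma \ref{small}, $|\nu\cdot V|=|H|\le\sqrt2\,|A|$ tends to zero at infinity, so $n\cdot V=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Take $n$ from Lemma \ref{circles}, and put $C=2\max_{\partial E}e^{h/2}$. Fix $\epsilon\in(0,1)$, and let $j$ be so large that $w\le\epsilon$ on $\Gamma_{s_j}$. We claim that
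\[
m:=\max_{E^{s_j}}\,(w-\epsilon)e^{h/2}\le C .
\]
Suppose that $m>C$. The function $(w-\epsilon)e^{h/2}$ is at most $C$ on $\Gamma_0$, because $w\le2$, and it is nonpositive on $\Gamma_{s_j}$. So its maximum is attained at an interior point $p$. The function $f=w-\epsilon-me^{-h/2}$ is nonpositive on $E^{s_j}$ and vanishes at $p$, and thus $Lf(p)\le0$.

On the other hand, at $p$ we have $me^{-h/2}=w-\epsilon>0$ and $1-w\ge-(w-\epsilon)$. By \eqref{drift} and \eqref{quarter},
\[
Lf=|A|^2(1-w)+\tfrac14(1+H^2)\,me^{-h/2}\ge\big(\tfrac14-|A|^2\big)(w-\epsilon)>0
\]
at $p$. This contradiction proves the claim. Since $C$ depends on neither $j$ nor $\epsilon$, we may let $j\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{The Flux of an End}

In this section we determine the sign of the flux of $\nabla h$ into an end, and then deduce Theorem \ref{main}.

\begin{prop}\label{flux}
Let $E$ be an end, and let $\eta$ be the unit conormal of $\partial E$ that points into $E$. Then
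\[
\int_{\partial E}\nabla h\cdot\eta\le0 .
\]
\end{prop}

We first subtract from $\nabla h$ a vector field that carries no flux.

\begin{lem}\label{field}
Let $n\perp V$ be a unit vector and let $w=1-\nu\cdot n$. The tangent vector field
\[
Y=\nabla h-\nu\times(V\times n)
\]
has the same flux as $\nabla h$ through every closed curve in $\Sigma$, and
\begin{equation}\label{Y}
\divg Y=H^2,\qquad Y\cdot\nabla h=w-H^2,\qquad |Y|=w .
\end{equation}
\end{lem}

\begin{proof}
Put $b=V\times n$. Along a closed curve with unit conormal $\eta$, the vector $\tau=\eta\times\nu$ is a unit tangent, and
\[
\oint(\nu\times b)\cdot\eta=\oint b\cdot\tau=\oint d(b\cdot\mathbf{x})=0 .
\]
This proves the statement about fluxes. Applied to the boundaries of small disks, it also gives $\divg Y=\Delta h=H^2$. Next, $\nu\times(V\times n)=(1-w)V-Hn$, so
\[
Y=wV+H(n-\nu).
\]
Since $V\cdot(n-\nu)=-H$ and $|n-\nu|^2=2w$, we obtain
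\[
Y\cdot\nabla h=Y\cdot V=w-H^2,\qquad |Y|^2=w^2-2wH^2+2wH^2=w^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{flux}]
Take $n$, $w$ and $C$ from Proposition \ref{decay}, and the corresponding field $Y$ from Lemma \ref{field}. Fix $\delta\in(0,\frac12]$. Where $h\le0$ we have $e^{\delta h}w\le2$, and where $h\ge0$ we have $e^{\delta h}w\le e^{h/2}w\le C$. Thus
\[
e^{\delta h}w\le C':=\max\{2,C\}\quad\text{on }E .
\]
For $T>0$ let $\psi=1-s/T$ on $E^T$. By conformal invariance, $\int_{E^T}|\nabla\psi|^2=2\pi/T$. Using \eqref{Y} and completing the square, we find
\begin{align*}
\divg\big(\psi^2e^{\delta h}Y\big)
&=e^{\delta h}\big((1-\delta)\psi^2H^2+\delta\psi^2w+2\psi\,Y\cdot\nabla\psi\big)\\
&\ge e^{\delta h}w\,\big(\delta\psi^2-2\psi|\nabla\psi|\big)\\
&\ge-\frac{C'}{\delta}|\nabla\psi|^2 .
\end{align*}
Now integrate over $E^T$. We have $\psi=0$ on $\Gamma_T$, while on $\partial E$ we have $\psi=1$ and the outward conormal of $E^T$ is $-\eta$. The divergence theorem gives
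\[
\int_{\partial E}e^{\delta h}\,Y\cdot\eta\le\frac{2\pi C'}{\delta T}.
\]
Let $T\to\infty$, and then let $\delta\to0$. Since $\partial E$ is compact, we obtain $\int_{\partial E}Y\cdot\eta\le0$. By Lemma \ref{field}, this integral equals $\int_{\partial E}\nabla h\cdot\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For any decomposition \eqref{decomp} satisfying \eqref{quarter}, equation \eqref{height} and Proposition \ref{flux} give
\[
\int_\Omega H^2=\int_\Omega\Delta h=\sum_{i=1}^k\int_{\partial E_i}\nabla h\cdot\eta\le0 .
\]
Since $\Omega$ can be chosen to contain any compact set, $H\equiv0$. By \eqref{height}, $V=\nabla h$ is then tangent to $\Sigma$, and $d\nu(V)=\nabla H=0$. So one principal curvature vanishes. Their sum vanishes too, and hence $d\nu\equiv0$. Thus $\mathbf{x}$ is a local isometry of $\Sigma$ into a plane parallel to $V$. As $\Sigma$ is complete, $\mathbf{x}$ is a covering of this plane, and therefore an isometry onto it.
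\end{proof}

\begin{thebibliography}{HLSZ}

\bibitem[CS]{CS} H.~I. Choi and R.~Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. \textbf{81} (1985), 387--394.

\bibitem[CM]{CM} T.~H. Colding and W.~P. Minicozzi II, \emph{A Course in Minimal Surfaces}, Graduate Studies in Mathematics 121, Amer. Math. Soc., 2011.

\bibitem[GMM]{GMM} E.~S. Gama, F.~Mart\'in and N.~M. M{\o}ller, \emph{Collapsed translating solitons with planar wings}, arXiv:2610.31669.

\bibitem[GT]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem[HLSZ]{HLSZ} X.~Han, J.~Li, J.~Sun and J.~Zhou, \emph{A Bernstein type theorem for a two dimensional translating soliton in $\R^4$ with finite total curvature}, arXiv:2608.30570.

\bibitem[H]{H} Y.~Han, \emph{Rigidity of translating solitons with finite total curvature}, arXiv:2612.00776.

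\bibitem[Hu]{Hu} A.~Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem[K]{K} I.~Khan, \emph{The structure of translating surfaces with finite total curvature}, Calc. Var. Partial Differential Equations \textbf{62} (2023). Numbering refers to arXiv:2012.06926.

\bibitem[LT]{LT} S.~Lynch and G.~Tinaglia, \emph{Translators asymptotic to planes}, arXiv:2509.17391.

\bibitem[MR]{MR} T.~Miura and F.~Rupp, \emph{Calibration energy and mean curvature flow}, arXiv:2606.04586.

\bibitem[MS]{MS} S.~M\"uller and V.~\v{S}ver\'ak, \emph{On surfaces of finite total curvature}, J. Differential Geom. \textbf{42} (1995), 229--258.

\bibitem[NT]{NT} A.~Neves and G.~Tian, \emph{Translating solutions to Lagrangian mean curvature flow}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5655--5680.

\bibitem[S]{S} L.~Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. \textbf{1} (1993), 281--326.

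\end{thebibliography}

\end{document}
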